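# Classification of coloured braid group representations and of the related quantum groups and Manin planes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all coloured braid group representations which depend continuously on the colours and reduce, at one colour, to a given constant $R$-matrix of a wide class. No ansatz is made for the matrix elements, and every solution is found to be a twist by commuting symmetries of $R$. The class contains the $R$-matrix of every nontrivial finite dimensional irreducible representation of $U_q(\mathfrak g)$, for $\mathfrak g$ simple and $q$ not a root of unity. For multiparameter $GL_q(N)$ the result fails precisely when $q^2=1$, or $N=2$ and $q^2=-1$. We also obtain the exact structure of the related quantum groups, a Heisenberg-Weyl form of coloured $GL_q(N)$ with the least possible number of generators, and, for $q^4\neq1$, all its invariant Manin planes.

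## 1. Introduction

An invertible solution $R$ of the constant Yang-Baxter equation (YBE) defines a quantum group through the relation $R\,t_1t_2=t_2t_1R$ [1], and this quantum group acts on noncommutative planes [2]. Here $R$ acts on $V\otimes V$, where $V=\mathbb C^N$ and $N\ge2$. The basic example, multiparameter $GL_q(N)$, comes from

$$R=\sum_{i,k}p_{ik}\,e_{ii}\otimes e_{kk}+\omega\sum_{i<k}e_{ik}\otimes e_{ki},\tag{1.1}$$

with $p_{ii}=q$, $p_{ik}p_{ki}=1$ for $i\ne k$, and $\omega=q-q^{-1}$.

A coloured braid group representation (CBGR) is a family of invertible matrices on $V\otimes V$, labelled by pairs of colours from a set $\Lambda$, such that

$$R_{12}^{(\lambda,\mu)}R_{13}^{(\lambda,\nu)}R_{23}^{(\mu,\nu)}=R_{23}^{(\mu,\nu)}R_{13}^{(\lambda,\nu)}R_{12}^{(\lambda,\mu)}.\tag{1.2}$$

Its quantum group is defined by

$$R^{(\lambda,\mu)}T_1(\lambda)T_2(\mu)=T_2(\mu)T_1(\lambda)R^{(\lambda,\mu)}.\tag{1.3}$$

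Basu-Mallick [3] studied (1.3) for a $(4\times4)$ CBGR related to $U_q(gl(2))$ [4]. He brought the relations to the Heisenberg-Weyl form, in which the generators commute up to numerical factors, and he found two invariant Manin planes.

That CBGR is an instance of a general recipe. Call an invertible matrix $A$ a *symmetry* of $R$ if $A\otimes A$ commutes with $R$. Given mutually commuting symmetries $A(\lambda)$, invertible matrices $g(\lambda)$ and nonzero numbers $f(\lambda,\mu)$, put

$$R^{(\lambda,\mu)}=f(\lambda,\mu)\;g_1(\lambda)g_2(\mu)\;A_2(\lambda)\,R\,A_1(\mu)^{-1}\;g_1(\lambda)^{-1}g_2(\mu)^{-1}.\tag{1.4}$$

The matrices $g(\lambda)$ are only a gauge, that is, a change of basis in each colour. For diagonal matrices (1.4) is the construction of refs. 5 and 6, which is akin to Reshetikhin's twist [7]. The coloured Hopf algebras of Ohtsuki and Quesne [8] make a related use of a group of isomorphisms. The case of ref. 3 is $N=2$, $p_{12}=f=1$, $A(\lambda)={\rm diag}(q^{-\lambda},q^{\lambda})$ and $g(\lambda)={\rm diag}(1,(qs)^\lambda)$. Realisations of coloured quantum groups with the help of extra generators were given in refs. 6 and 9, and duals and differential calculi were studied in ref. 10.

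These works construct examples, and it is natural to ask whether the examples are exhaustive. For $N=2$ there are classifications of eight-vertex solutions [11] and of analytic solutions [12], the latter by expansion around the list of constant ones. For general $N$, work such as ref. 13 starts from a particle conserving ansatz. We know of no earlier classification for $N>2$ without an ansatz.

In sec. 2 we prove our main result: under conditions on $R=R^{(0,0)}$ alone, every continuous CBGR has the form (1.4). In sec. 3 we show that a realisation of the type used in refs. 6 and 9 is in fact the general invertible solution of (1.3), and we derive the Heisenberg-Weyl form for all $N$. The invariant Manin planes are classified in sec. 4, and sec. 5 contains our conclusions.

## 2. Classification of CBGRs

Let us first check (1.4). The factors $f$ and $g$ drop out of (1.2). Write $A,B,C$ for the symmetries $A(\lambda),A(\mu),A(\nu)$. If $AC=CA$, the two sides of (1.2) become

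$$A_2A_3B_3\,R_{12}R_{13}R_{23}\,B_1^{-1}C_1^{-1}C_2^{-1},\qquad A_2B_3A_3\,R_{23}R_{13}R_{12}\,C_1^{-1}B_1^{-1}C_2^{-1}.\tag{2.1}$$

These agree when all three symmetries commute. Conversely, their equality for $C={\bf 1}$ forces $AB=BA$.

Now take any CBGR with a distinguished colour $0$. Let $\mathcal P$ be the permutation operator, and put

$$\bar R^{(\lambda,\mu)}=\mathcal P\,(R^{(\mu,\lambda)})^{-1}\mathcal P,\qquad R=R^{(0,0)},\qquad \bar R=\bar R^{(0,0)}.$$

Let $M$ be the space of $N\times N$ matrices. To $S=\sum a\otimes b$ we attach the operator $\Phi_S(X)=\sum aXb$ on $M$. It obeys

$$\Phi_{g_1A_2Sh_1}(X)=g\,\Phi_S(hXA).\tag{2.2}$$

Whenever the inverse exists, we define

$$\Theta_\lambda=\Phi_{R^{(\lambda,0)}}\,\Phi_{\bar R^{(\lambda,0)}}^{-1}.$$

The gauge $g(\lambda)$ will be found as an eigenvector of this operator.

Suppose that $T=T(\lambda)$ and $U=T(0)$ satisfy (1.3), with entries in some algebra, and that $U$ is invertible. Then $U_2^{-1}ST_1=T_1SU_2^{-1}$ holds for both $S=R^{(\lambda,0)}$ and $S=\bar R^{(\lambda,0)}$. Multiplying the coefficient of $e_{ij}\otimes e_{kl}$ by $X_{jk}$ and summing over $j,k$, we get

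$$\Phi_S(X')=T\,\Phi_S(X)\,U^{-1},\qquad X'_{ab}=\sum_{j,k}(U^{-1})_{kb}T_{aj}X_{jk}.$$

Since $X'$ does not depend on $S$, it follows that

$$\Theta_\lambda(TXU^{-1})=T\,\Theta_\lambda(X)\,U^{-1}\qquad(X\in M).\tag{2.3}$$

Thus $X\mapsto TXU^{-1}$ preserves the kernel and the image of every polynomial in $\Theta_\lambda$, with coefficients extended to the algebra.

By (1.2), for each fixed $\mu$ both

$$T(\lambda)=R^{(\lambda,\mu)}\qquad\text{and}\qquad T(\lambda)=\bar R^{(\lambda,\mu)}\tag{2.4}$$

solve (1.3), the entries being matrices on the second factor. Call a subspace $E\subset M$ *$\lambda$-stable* if

$$R^{(\lambda,0)}X_1R^{-1}\in E\otimes M,\qquad \bar R^{(\lambda,0)}X_1\bar R^{-1}\in E\otimes M\qquad\text{for all }X\in E.$$

By (2.3) and (2.4), kernels and images of polynomials in $\Theta_\lambda$ are $\lambda$-stable.

We say that the constant solution $R$ is *isolated* if it satisfies (a), (b) and at least one of (c), (c′):

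- **(a)** $\Phi_R$ and $\Phi_{\bar R}$ are invertible.
- **(b)** If $L\subset V$ and $L\otimes V$ is invariant under $R$ and $\bar R$, then $L=0$ or $L=V$.
- **(c)** The unit matrix is an eigenvector of $\Theta_0$, and its eigenvalue is a simple root of the characteristic polynomial.
- **(c′)** The image of $\Theta_0-{\rm id}$ is $\mathbb C{\bf 1}$, and no $0$-stable subspace has dimension $d$ with $2\le d\le N^2-2$.

**Result 1.** *Let $\Lambda$ be a connected topological space. Let $R^{(\lambda,\mu)}$ be a CBGR such that $R^{(\lambda,0)}$ and $R^{(0,\lambda)}$ are continuous in $\lambda$ and $R$ is isolated. Then it has the form (1.4), with mutually commuting symmetries $A(\lambda)$ and $A(0)=g(0)={\bf 1}$.*

The proof has three steps. Call a colour $\lambda$ *good* if there is a $\lambda$-stable line $\mathbb Cg$, that is, if

$$R^{(\lambda,0)}g_1=g_1A_2R,\qquad \bar R^{(\lambda,0)}g_1=g_1B_2\bar R\tag{2.5}$$

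for some $g\neq0$ and $A,B\in M$. The colour $0$ is good, and for it we take $g=A=B={\bf 1}$.

*First we analyse a good colour.* Comparison of ranks in (2.5) shows that $A$ and $B$ are invertible. Hence $\ker g\otimes V$ is invariant under $R$ and $\bar R$, and $g$ is invertible by (b). After a change of basis in the colour $\lambda$, (2.5) reads

$$R^{(\lambda,0)}=A_2R,\qquad R^{(0,\lambda)}=RB_1^{-1}.\tag{2.6}$$

Insert this in (1.2) for the triples $(\lambda,0,0)$, $(0,0,\lambda)$ and $(0,\lambda,0)$. With the constant YBE, the three equations reduce to

$$[A\otimes A,R]=0,\qquad[B\otimes B,R]=0,\qquad[B\otimes A,R]=0.$$

So for $K=BA^{-1}$ both $K_1$ and $K_2$ commute with $R$, and $K_1$ also commutes with $\bar R$. Applying (b) to an eigenspace of $K$ gives $B=cA$ for a number $c\ne0$.

Return to the original basis. By (2.2), (2.5) and (a), the operator $\Theta_\lambda$ exists and

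$$\Theta_\lambda(gX)=c^{-1}g\,\Theta_0(X).\tag{2.7}$$

Under either (c) or (c′), the line $\mathbb Cg$ is therefore the image of a polynomial in $\Theta_\lambda$. Eqn. (2.5) also shows that the $\lambda$-stable subspaces are exactly the spaces $gE$ with $E$ $0$-stable.

*Next we show that all colours are good.* Stability is a closed condition on the pair $(\lambda,E)$, and Grassmannians are compact. So the colours having a stable subspace of a given dimension form a closed set. In particular the set of good colours is closed.

Near a good colour, $\Theta_\lambda$ exists and is continuous. In case (c), the simple eigenvalue given by (2.7) persists nearby, and its eigenspace is a stable line. In case (c′), for nearby $\lambda$ the operator $\Theta_\lambda$ is not a scalar, and there is no stable subspace of dimension $2,\dots,N^2-2$. For any eigenvalue $\theta$, the kernel of $\Theta_\lambda-\theta$ then has dimension $1$ or $N^2-1$, so either the kernel or the image is a stable line. The set of good colours is thus also open, and it equals $\Lambda$.

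*Finally we treat a pair of colours.* Change bases so that (2.6) holds for every $\lambda$. Then $\mathbb C{\bf 1}$ is the image of a polynomial in $\Theta_\lambda$. By (2.3), every solution of (1.3) with invertible $T(0)$ obeys

$$T(\lambda)=z_\lambda\,T(0)\tag{2.8}$$

for some element $z_\lambda$ of the algebra of entries. Applied to the solutions (2.4), this gives $R^{(\lambda,\mu)}=Z_2R^{(0,\mu)}$ and $\bar R^{(\mu,\lambda)}=Z'_2\bar R^{(0,\lambda)}$ with invertible $Z,Z'\in M$. Hence

$$R^{(\lambda,\mu)}=Z_2\,R\,B_1(\mu)^{-1}=A_2(\lambda)\,R\,Z_1'^{-1}.$$

Thus $G_2R=RH_1$, where $G=A(\lambda)^{-1}Z$ and $H=Z'^{-1}B(\mu)$. By (2.2) this means $\Phi_R(XG)=\Phi_R(HX)$ for all $X$. By (a) we get $XG=HX$, so $G=H$ is a scalar. Therefore $R^{(\lambda,\mu)}$ is a multiple of $A_2(\lambda)RA_1(\mu)^{-1}$. The symmetries commute by (2.1) with $\nu=0$, and Result 1 is proved.

Suppose in addition that $\mathbb C{\bf 1}$ is the only $0$-stable line. Then each colour has exactly one stable line. This line is continuous in $\lambda$, because its graph is closed and projective space is compact. By (2.5), $A(\lambda)$ is then continuous too.

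In Appendices A and B we verify the hypotheses and compute the symmetries for the two main families. This gives the positive assertions of the following statement, in which continuity and connectedness are assumed as in Result 1.

**Result 2.** *(i) Let $R$ be (1.1), with $q^2\ne1$ and $(N,q^2)\neq(2,-1)$. Then every CBGR with $R^{(0,0)}=R$ has the form (1.4) with diagonal $A(\lambda)$. In each excluded case there is a continuous CBGR through $R$ which is not of the form (1.4).*

*(ii) Let $\mathfrak g$ be a complex simple Lie algebra and let $q$ not be a root of unity. Let $R$ be the universal $R$-matrix of $U_q(\mathfrak g)$ in a nontrivial finite dimensional irreducible representation of type 1. Then every CBGR with $R^{(0,0)}=R$ has the form (1.4) with $A(\lambda)=e^{h(\lambda)}$ and $h(\lambda)$ in the Cartan subalgebra.*

It remains to treat the excluded cases. For (1.4), the matrix $\mathcal PR^{(\lambda,\lambda)}$ is similar to a multiple of $\mathcal PR$, so the ratios of its eigenvalues do not depend on $\lambda$. If $q^2=1$, then (1.1) is diagonal. Multiplying its first entry by $e^{\lambda+\mu}$ gives a CBGR for which these ratios vary.

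For $N=2$, direct substitution shows that

$$R^{(\lambda,\mu)}=\begin{pmatrix}q&0&0&0\\0&p_{12}&q-q^{-1}e^{\mu}&0\\0&0&p_{21}e^{\mu}&0\\0&0&0&-q^{-1}e^{\mu}\end{pmatrix}\tag{2.9}$$

solves (1.2). It is a form of the known nonstandard CBGR [14]. For $q^2=-1$ it equals (1.1) at $\mu=0$. The eigenvalues of $\mathcal PR^{(\mu,\mu)}$ are $q$ and $-q^{-1}e^\mu$, so their ratio again varies.

## 3. Quantum group related to a general CBGR

The factor $f$ cancels from (1.3), and $g(\lambda)$ only conjugates $T(\lambda)$. From now on we therefore take

$$R^{(\lambda,\mu)}=A_2(\lambda)RA_1(\mu)^{-1},\qquad A(0)={\bf 1},$$

with an arbitrary set of colours. Put $\hat R=\mathcal PR$. Then (1.3) becomes

$$\hat R\,W(\lambda,\mu)=W(\mu,\lambda)\,\hat R,\qquad W(\lambda,\mu)=A_1(\mu)^{-1}T_1(\lambda)T_2(\mu)A_1(\mu).\tag{3.1}$$

Following the idea of refs. 6 and 9, consider

$$T(\lambda)=z_\lambda t,\qquad \hat R\,t_1t_2=t_1t_2\hat R,\qquad t\,z_\lambda=z_\lambda A(\lambda)\,t\,A(\lambda)^{-1},\qquad z_\lambda z_\mu=z_\mu z_\lambda,\tag{3.2a–d}$$

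with invertible $z_\lambda$ and $z_0=1$. These relations give $W(\lambda,\mu)=z_\lambda z_\mu t_1t_2$, which solves (3.1).

Let $\mathcal A_\Lambda$ be the algebra defined by (1.3), and $\mathcal A$ the uncoloured algebra defined by (3.2b). The maps $t\mapsto A(\lambda)tA(\lambda)^{-1}$ are commuting automorphisms of $\mathcal A$. So we may adjoin the $z_\lambda^{\pm1}$, $\lambda\neq0$, subject to (3.2c,d). In the resulting algebra $\mathcal B$, the monomials in these $z_\lambda$ are independent over $\mathcal A$.

**Result 3.** *(i) If $R$ is isolated, every solution of (1.3) by invertible matrices $T(\lambda)$ has the form (3.2).*

*(ii) If no two eigenvalues of $\hat R$ add to zero, the homomorphism $\mathcal A_\Lambda\to\mathcal B$ given by (3.2a) is injective.*

For (i), put $t=T(0)$. Then (3.2b) holds, and (2.8) gives (3.2a) with invertible $z_\lambda$. The matrix $W(\lambda,0)=z_\lambda t_1t_2$ commutes with $\hat R$, so (3.1) yields $W(0,\lambda)=W(\lambda,0)$. Cancelling $t_2$, we obtain (3.2c). Now $W(\lambda,\mu)=z_\lambda z_\mu t_1t_2$, and (3.1) gives (3.2d).

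For (ii), eqn. (3.1) shows that $D=W(\lambda,\mu)-W(\mu,\lambda)$ satisfies $\hat RD+D\hat R=0$. The assumption on the eigenvalues forces $D=0$. So (3.1) is equivalent to

$$W(\lambda,\mu)=W(\mu,\lambda),\qquad[\hat R,W(\lambda,\mu)]=0.\tag{3.3}$$

Given colours $\lambda_1,\dots,\lambda_m$, put $C^{(k)}=A(\lambda_{k+1})\cdots A(\lambda_m)$ and form the ordered product

$$W(\lambda_1,\dots,\lambda_m)=\prod_{k=1}^m\big[(C^{(k)})^{-1}\,T(\lambda_k)\,C^{(k)}\big]_k .$$

Its entries span the words with this sequence of colours. The factors $k$ and $k+1$ together equal $W(\lambda_k,\lambda_{k+1})$ conjugated by $C^{(k+1)}\otimes C^{(k+1)}$. The other factors do not change when $\lambda_k$ and $\lambda_{k+1}$ are exchanged. By (3.3), the product is therefore symmetric in its colours and commutes with every $\hat R_{k,k+1}$.

These commutation relations are the linear relations which define the degree $m$ part $\mathcal A_m$ of $\mathcal A$. So the map $t_1\cdots t_m\mapsto W(\lambda_1,\dots,\lambda_m)$ takes $\mathcal A_m$ onto the span of all words with the given colours, in any order. Followed by (3.2a), this map is multiplication by $z_{\lambda_1}\cdots z_{\lambda_m}$, which is injective. Different multisets of colours land in independent subspaces of $\mathcal B$, and (ii) follows.

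In the rest of this section $R$ is (1.1) with $q^2\neq1$, and $A(\lambda)={\rm diag}(a_i(\lambda))$. The eigenvalues of $\hat R$ are $q$ and $-q^{-1}$, so (ii) applies.

We use the known fact [15] that $\mathcal A$ is an iterated skew polynomial ring in the $t_{ij}$, adjoined in increasing or in decreasing lexicographic order. The identities behind this fact are Laurent polynomial in the parameters, so no value of $q$ is excluded. In particular $\mathcal A$ has a basis of ordered monomials and a skew field of fractions. For $n$ colours, the proof of (ii) then gives

$$\dim(\mathcal A_\Lambda)_m=\binom{m+n-1}{m}\binom{m+N^2-1}{m}.\tag{3.4}$$

We turn to the Heisenberg-Weyl form. For uncoloured quantum matrices such forms are known [16,17], and the generators $y_{ij}$ below are of the kind used by Cauchon [17]. Let $t^{[ij]}$ be the largest square block of consecutive rows and columns of $t$ with upper left corner $(i,j)$. Write

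$$t^{[ij]}=\begin{pmatrix}t_{ij}&u\\ v&t^{[i+1,j+1]}\end{pmatrix},\qquad y_{ij}=t_{ij}-u\,(t^{[i+1,j+1]})^{-1}v,\tag{3.5}$$

with $y_{ij}=t_{ij}$ in the last row and column. In Appendix C we prove that the $y_{ij}$ exist, that their ordered Laurent monomials are linearly independent, and that every $t_{ij}$ is a Laurent polynomial in them. We also show that, when $\alpha=(i,j)$ lexicographically precedes $\beta=(k,l)$,

$$y_\alpha y_\beta=\kappa_{\alpha\beta}\,y_\beta y_\alpha,\qquad \kappa_{\alpha\beta}=(p_{ik}p_{lj})^{-1}.\tag{3.6}$$

Put $\kappa_{\beta\alpha}=\kappa_{\alpha\beta}^{-1}$, $\kappa_{\alpha\alpha}=1$ and $\chi_{ij}(\lambda)=a_i(\lambda)/a_j(\lambda)$.

Define $O_{ij}(\lambda)$ by (3.5) with $T(\lambda)$ in place of $t$. By (3.2a) we have $O_\alpha(\lambda)=z_\lambda y_\alpha$. Under a rescaling of the rows and columns of $t$, the element $y_\alpha$ scales like $t_\alpha$. Hence (3.2c) gives $y_\alpha z_\mu=\chi_\alpha(\mu)z_\mu y_\alpha$, and so

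$$O_\alpha(\lambda)O_\beta(\mu)=\chi_\alpha(\mu)\,z_\lambda z_\mu\,y_\alpha y_\beta .$$

**Result 4.** *For every $N$ and all colour functions $a_i(\lambda)$, the entries of $T(\lambda)$ are Laurent polynomials in the $O_\alpha(\lambda)$, and*

$$O_\alpha(\lambda)O_\beta(\mu)=\kappa_{\alpha\beta}\frac{\chi_\alpha(\mu)}{\chi_\beta(\lambda)}\,O_\beta(\mu)O_\alpha(\lambda)=\frac{\chi_\alpha(\mu)}{\chi_\alpha(\lambda)}\,O_\alpha(\mu)O_\beta(\lambda).\tag{3.7}$$

*With $n$ colours, $\mathcal A_\Lambda$ embeds in the Laurent polynomials in the $N^2+n-1$ Heisenberg-Weyl generators $y_\alpha$ and $z_\lambda$ $(\lambda\ne0)$. No such embedding exists with fewer generators.*

Only the last claim remains to be proved. By (3.4), the Gelfand-Kirillov dimension of $\mathcal A_\Lambda$ is $N^2+n-1$. A subalgebra of the Laurent polynomials in $d$ Heisenberg-Weyl generators has dimension at most $d$.

For $N=2$, the $O_\alpha(\lambda)$ are the generators of ref. 3, and (3.7) reproduces its relations in the gauge $s=q^{-1}$. Of the $4n$ generators used there, exactly $n+3$ are independent.

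## 4. Manin planes related to a general CBGR

Assume that $\hat R$ is diagonalisable, with spectral projectors $\Pi_\theta$, and that no two of its eigenvalues add to zero. For (1.1) this means $q^4\neq1$.

Let $x(\lambda)$ be columns of free coordinates which commute with $\mathcal A_\Lambda$. A Manin plane is given by a linear space $\mathcal I$ of quadratic expressions that are set to zero. It is invariant if the substitution $x(\lambda)\mapsto T(\lambda)x(\lambda)$ carries $\mathcal I$ into $\mathcal A_\Lambda\otimes\mathcal I$. Introduce

$$Y(\lambda,\mu)=A_1(\mu)^{-1}\,\big(x(\lambda)\otimes x(\mu)\big).\tag{4.1}$$

The substitution sends this vector to $W(\lambda,\mu)Y(\lambda,\mu)$.

**Result 5.** *The invariant Manin planes are exactly those defined by a collection of vector equations*

$$\Pi_\theta\,\big[\,b\,Y(\lambda,\mu)+b'\,Y(\mu,\lambda)\,\big]=0,\tag{4.2}$$

*where $\theta,\lambda,\mu$ and the numbers $b,b'$ may be chosen freely for each equation.*

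To prove this, write a quadratic expression as $\sum v_{\lambda\mu}Y(\lambda,\mu)$ with row vectors $v_{\lambda\mu}$. Invariance means that $\mathcal I$ is preserved by the substitution followed by any linear functional on $\mathcal A_\Lambda$. By Result 3(ii), such a functional replaces $W(\lambda,\mu)=W(\mu,\lambda)$ by an arbitrary numerical matrix commuting with $\hat R$, chosen independently for each unordered pair of colours.

The commutant of $\hat R$ is the product of the full matrix algebras on its eigenspaces. So $\mathcal I$ is invariant exactly when it is a direct sum of submodules, one for each $\theta$ and each pair $\{\lambda,\mu\}$. Each of these lies in two copies of the irreducible module of one matrix algebra, or in one copy if $\lambda=\mu$. It is therefore the tensor product of that module with a subspace of coefficients $(b,b')$, which is (4.2).

For (1.1) the list includes, for each $\theta\in\{q,-q^{-1}\}$, the planes

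$$\hat R\,Y(\lambda,\mu)=\theta\,Y(\lambda,\mu),\qquad Y(\lambda,\mu)=k(\lambda,\mu)\,Y(\mu,\lambda),\tag{4.3}$$

where $k$ is any function with $k(\lambda,\mu)k(\mu,\lambda)=k(\lambda,\lambda)=1$. The two planes of ref. 3 are the case $N=2$, $k=1$. Each of them thus belongs to a family with a free function. A similar free constant was noticed in ref. 9 for a Hopf algebra with five generators.

## 5. Conclusion

We have shown that, for an isolated $R$-matrix, the known way of introducing continuous colours is the only one. This covers all nontrivial finite dimensional irreducible representations of $U_q(\mathfrak g)$ when $q$ is not a root of unity. For multiparameter $GL_q(N)$ the question is settled for every value of the parameters. The coloured quantum group is the uncoloured one extended by one group-like generator for each further colour. For $GL_q(N)$ this structure yields the minimal Heisenberg-Weyl form and the full list of invariant planes.

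Continuity cannot be dropped, as is shown by the CBGR which equals $R$ for $\lambda=\mu$ and ${\bf 1}$ otherwise. We have not treated general $U_q(\mathfrak g)$ at roots of unity, where further coloured solutions are known [14]. Result 1 shows that a continuous family not of the form (1.4) cannot be isolated at any of its colours, and it would be interesting to classify such families.

## Appendix A. Derivation of Result 2(i)

For (1.1) one has $R-\bar R=\omega\mathcal P$ with $\omega\ne0$. A space $L\otimes V$ is invariant under $\mathcal P$ only if $L=0$ or $L=V$, so (b) holds.

Both $\Phi_R$ and $\Phi_{\bar R}$ multiply $e_{ik}$, $i\neq k$, by $p_{ik}$. On diagonal matrices they are triangular, with diagonal entries $q$ and $q^{-1}$ respectively. This gives (a), and also $\det\Theta_0=q^{2N}$. Since $\Phi_{\mathcal P}(X)={\rm tr}(X){\bf 1}$, we have

$$\Theta_0(X)=X+\omega\,{\rm tr}\big(\Phi_{\bar R}^{-1}X\big)\,{\bf 1}.\tag{A.1}$$

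The eigenvalue on ${\bf 1}$ is thus $q^{2N}$, and all the others are $1$. This proves (c) for $N=2$ and $q^4\neq1$.

For $N\ge3$ we prove (c′). Its first half is (A.1). Put $d_k=\sum_ip_{ik}e_{ii}$, and let $\bar d_k$ be $d_k$ with its $k$-th entry replaced by $q^{-1}$. Then

$$R^{\pm1}=\sum_kd_k^{\pm1}\otimes e_{kk}\pm\omega\sum_{i<k}e_{ik}\otimes e_{ki},\qquad \bar R^{\pm1}=\sum_k\bar d_k^{\pm1}\otimes e_{kk}\mp\omega\sum_{i>k}e_{ik}\otimes e_{ki}.$$

Let $E$ be $0$-stable. Taking components in the second factor, we see that $E$ is preserved by conjugation with $d_k$ and $\bar d_k$, and by the maps

$$D_{ik}(X)=e_{ik}Xd_i^{-1}-d_kXe_{ik}-\omega X_{ki}\sum_{i<m<k}e_{mm}\qquad(i<k),$$

$$D_{ik}(X)=e_{ik}X\bar d_i^{-1}-\bar d_kXe_{ik}+\omega X_{ki}\sum_{k<m<i}e_{mm}\qquad(i>k).$$

Conjugation with $d_k\bar d_k^{-1}$ multiplies $e_{ab}$ by $q^{2(\delta_{ka}-\delta_{kb})}$. So $E$ is the sum of its intersections with the diagonal matrices and with the planes spanned by $e_{ab},e_{ba}$.

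Suppose that $E$ contains $X=e_{ab}+\beta e_{ba}$ with $a\ne b$, and take $c\neq a,b$. Then $D_{ca}(X)$ is a nonzero multiple of $e_{cb}$. Likewise $D_{bc}(e_{ab})$ is a nonzero multiple of $e_{ac}$. These two moves produce all off-diagonal matrix units. So $E$ also contains the $N-1$ matrices

$$D_{i,i+1}(e_{i+1,i})=q^{-1}e_{ii}-q\,e_{i+1,i+1},$$

and $\dim E\ge N^2-1$.

Otherwise every $X\in E$ is diagonal. Then $D_{ik}(X)=p_{ik}(X_{kk}-X_{ii})e_{ik}$ must vanish, so $E\subset\mathbb C{\bf 1}$. This proves (c′).

Finally, conjugation by a symmetry $A$ preserves the span of the first tensor components of $R$. This span consists of upper triangular matrices and contains all $e_{ik}$ with $i<k$. Its invariant subspaces form the standard flag, so $A$ is upper triangular. The second components show in the same way that $A$ is lower triangular. Hence $A$ is diagonal.

## Appendix B. Derivation of Result 2(ii)

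We use the following standard facts [18].

1. Finite dimensional modules of type 1 are completely reducible.
2. On such modules $\mathcal R=q^{H\otimes H}(1+\sum_ic_iE_i\otimes F_i+\cdots)$ with $c_i\ne0$. Here $q^{H\otimes H}$ acts on weights $\beta,\gamma$ by $q^{(\beta,\gamma)}$. The omitted terms raise the first weight, and lower the second, by a sum of at least two simple roots.
3. Both $\mathcal R$ and $\mathcal R_{21}^{-1}$ are quasitriangular structures. Each is inverted by applying the antipode $S$ to its first factor, or $S^{-1}$ to its second.
4. On a component of $V\otimes V^*$ of highest weight $\nu$, the element $\mathcal R_{21}\mathcal R$ acts by $q^{(\nu,\nu+2\rho)}$ times a constant independent of $\nu$.

On $M=V\otimes V^*$ the element $a\otimes b$ acts by $X\mapsto aXS(b)$. By fact 3, $\Phi_R$ and $\Phi_{\bar R}$ are the actions of $\mathcal R^{-1}$ and $\mathcal R_{21}$. This gives (a), and $\Theta_0=(\mathcal R_{21}\mathcal R)^{-1}$. The trivial component occurs once and is $\mathbb C{\bf 1}$. For any other component $(\nu,\nu+2\rho)$ is a positive integer, short roots having square length $2$. So (c) follows from fact 4.

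Let $L$ be a subspace of a finite dimensional module such that $L\otimes V$ is invariant under $\mathcal R$ and $\mathcal R_{21}^{-1}$. Take matrix elements of $\mathcal R$ in the second factor. The diagonal ones show that $L$ is preserved by $k_\beta=q^{(\beta,\,\cdot\,)}$ for every weight $\beta$ of $V$. Since $F_i\neq0$ on $V$, some other element is a nonzero multiple of $k_\beta E_i$, with $\beta$ a weight of $V$. So $E_iL\subset L$, and $\mathcal R_{21}$ gives $F_iL\subset L$ in the same way.

A nonzero such $L\subset V$ contains the highest weight vector and equals $V$, which proves (b). The $0$-stable subspaces are precisely the spaces $L$ of this kind in the module $M$. A $0$-stable line is therefore killed by all the nilpotent operators $E_i,F_i$, and so it is $\mathbb C{\bf 1}$. By the remark after Result 1, $A(\lambda)$ is continuous.

A symmetry normalises the two algebras generated by the first and by the second components of $R$. Both contain the $k_\beta$, which separate the weights of $V$. So both contain the span $\mathcal D$ of the weight projectors. Modulo $\mathcal D$, one algebra raises weights and the other lowers them, so their intersection is $\mathcal D$. Thus $A(\lambda)$ permutes the weight projectors. Since $A(0)={\bf 1}$ and $\Lambda$ is connected, it fixes each of them.

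It follows that $A\otimes A$ commutes with each homogeneous part of $R$, and hence with $E_i\otimes F_i$. So $AE_iA^{-1}=\tau_iE_i$ and $AF_iA^{-1}=\tau_i^{-1}F_i$ for some numbers $\tau_i$. Choose $h$ in the Cartan subalgebra with $e^{\alpha_i(h)}=\tau_i$ for the simple roots $\alpha_i$. Then $e^{-h}A$ commutes with all $E_i,F_i$ and is a scalar, which can be absorbed in $f$.

## Appendix C. Derivation of the relation (3.6)

We argue by downward induction in the lexicographic order. Suppose that $t^{[i+1,j+1]}$ is invertible. By (3.5), $y_{ij}-t_{ij}$ lies in the skew field generated by the later entries of $t$. Over this skew field $t_{ij}$ is a skew polynomial variable. So $y_{ij}\neq0$, and its powers are independent over the same skew field.

Block inversion now shows that $t^{[ij]}$ is invertible. The entries of its inverse are polynomials in $y_{ij}^{-1}$ and the entries of $u$, $v$ and $(t^{[i+1,j+1]})^{-1}$. By induction, these entries and $t_{ij}$ itself are Laurent polynomials in the $y$'s, and the ordered monomials in the $y$'s are independent. The same block formulas express $T_{ij}(\lambda)$ through the $O_\alpha(\lambda)$.

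Let $I$ and $J$ be the sets of rows and columns of $t^{[ij]}$. Let $w_{ba}$, with $b\in J$ and $a\in I$, be the entries of its inverse, so that $w_{ji}=y_{ij}^{-1}$. In components, (3.2b) reads

$$p_{ka}\,t_{kl}t_{ab}-p_{lb}\,t_{ab}t_{kl}=\omega\big([b<l]-[k<a]\big)\,t_{al}t_{kb},$$

where a bracket equals $1$ if the inequality holds and $0$ otherwise. Multiply on the left by $w_{ja}$ and on the right by $w_{bi}$, and sum over $a\in I$, $b\in J$. This gives

$$p_{ki}\,w_{ji}t_{kl}-p_{lj}\,t_{kl}w_{ji}=\omega\,(\xi\,\eta_<-\xi_>\,\eta),\qquad \xi=\sum_aw_{ja}t_{al},\quad\eta=\sum_bt_{kb}w_{bi}.\tag{C.1}$$

Here $\xi_>$ and $\eta_<$ are the partial sums over $a>k$ and $b<l$. Note that $\xi=\delta_{jl}$ for $l\in J$, and $\eta=\delta_{ki}$ for $k\in I$.

Let $k>i$. Either $k\in I$ and $\eta=0$, or $k$ lies beyond $I$ and $\xi_>=0$. The product $\xi\eta_<$ also vanishes:

- If $l\le j$, then $\eta_<=0$.
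- If $l>j$ and $l\in J$, then $\xi=0$.
- If $l$ lies beyond $J$, the block reaches the last row. Then $k\in I$ and $\eta_<=\eta=0$.

So the right side of (C.1) is zero.

Let $k=i$ and $l>j$. Then $\eta=1$, and $\xi\eta_<=\xi$, because either $\xi=0$ or $\eta_<=\eta$. The right side of (C.1) is $\omega\,w_{ji}t_{il}$, which turns the coefficient $p_{ii}=q$ into $q^{-1}$.

In both cases we arrive at

$$y_{ij}\,t_{kl}\,y_{ij}^{-1}=(p_{ik}p_{lj})^{-1}\,t_{kl}.\tag{C.2}$$

Thus conjugation by $y_{ij}$ acts on all later entries as a rescaling of rows and columns. A later $y_{kl}$ is built from such entries and scales like $t_{kl}$. This proves (3.6).
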